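\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\normalfont(\roman*)}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sX}{\mathsf X}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\operatorname{d}}
\DeclareMathOperator{\GWT}{GWT}
\DeclareMathOperator{\UIPG}{UIPG}

\title{Local limit of random planar graphs at every density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P(n,m)$ be a uniformly random planar graph with $n$ labelled vertices and $m$ edges. Kang and Missethan found its local weak limit for $m\le n+o(n(\log n)^{-2/3})$. We find it for all $m$. Whenever $2m/n\to c\in[0,6]$, the limit exists and depends only on $c$. It moves continuously from Galton--Watson trees through the Skeleton tree to the uniform infinite planar triangulation. The neighbourhood statistics are concentrated, with exponentially small failure probability. The same limits arise on orientable surfaces of genus $o(n)$, and this condition on the genus cannot be relaxed.
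\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Motivation}
The local weak limit of a sequence of graphs, introduced by Benjamini and Schramm \cite{BS}, records what is seen from a typical vertex. Write $G_\circ$ for a graph $G$ rooted at a uniformly random vertex, and $B_\ell$ for the ball of radius $\ell$ around the root. A random rooted graph $\nu$ is the \emph{local limit} of random graphs $G=G(n)$ if $B_\ell(G_\circ)$ converges in distribution to $B_\ell(\nu)$ for every $\ell$. For the Erd\H os--R\'enyi graph $G(n,m)$ with $2m/n\to c$, the limit is the Galton--Watson tree $\GWT(c)$ with Poisson$(c)$ offspring. For a random tree it is the \emph{Skeleton tree} $T_\infty$ \cite{Gr}: a one-way infinite path, rooted at its end, with an independent copy of $\GWT(1)$ growing from each vertex.

Let $\cP_g(n,m)$ be the class of graphs on $[n]$ with $m$ edges that embed in the orientable surface of genus $g$, and let $P_g(n,m)$ be a uniformly random member. We drop the index when $g=0$. Building on the structural results of \cite{KMS}, Kang and Missethan proved the following, and noted that it extends to fixed $g$. Sums of random rooted graphs denote mixtures of their laws.

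\begin{thm}[\cite{KM}]\label{thm:KM}
Let $m\le n+o(n(\log n)^{-2/3})$ and $2m/n\to c$. The local limit of $P(n,m)$ is $\GWT(c)$ if $c\le1$, and $(c-1)T_\infty+(2-c)\GWT(1)$ if $1\le c\le2$.
\end{thm}

This leaves part of the case $c=2$ and all of $2<c\le6$. Several limits are known in related models. Stufler \cite{St} constructed the limit of the random connected planar graph with an unrestricted number of edges, whose average degree is concentrated at $c^*\approx4.4265$ \cite{GN}. Angel and Schramm \cite{AS} treated planar triangulations, Addario-Berry \cite{AB} treated $3$-connected maps with a given number of edges, and Budzinski and Louf \cite{BL} treated triangulations of growing genus. With both $n$ and $m$ prescribed, Kang, Salvy, Stufler, and Wdowinski \cite{KSSW} recently found the limit of connected series--parallel graphs, whose blocks are all small. In contrast, $P(n,m)$ has a $3$-connected component of linear size when $2<c<6$ \cite{GNR}. To our knowledge its local limit was not known for any $c\in(2,6)$.

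\subsection{Main results}
We identify a random rooted graph with its law, and write $\deg\nu$ for the expected degree of its root. For locally finite laws with finite expected degree put
\[
\dd(\nu,\nu')=|\deg\nu-\deg\nu'|+\sum_{\ell\ge1}2^{-\ell}d_{\mathrm{TV}}\big(B_\ell(\nu),B_\ell(\nu')\big).
\]
For a finite graph $G$ let $\dd(G,\nu)=\dd(G_\circ,\nu)$, where only the root is random. Random graphs $G(n)$ on $n$ vertices \emph{converge exponentially} to $\nu$ if for every $\eps>0$ there is $\delta>0$ with $\PP[\dd(G(n),\nu)>\eps]\le e^{-\delta n}$ for all large $n$. This implies that $\nu$ is the local limit.

By Euler's formula, $\cP_g(n,m)$ is empty when $m>3n-6+6g$. Our main theorem covers every other $m$.

\begin{thm}\label{thm:main}
There are random rooted planar graphs $\UIPG(c)$, depending continuously on $c\in[0,6]$, with the following property. If $g=o(n)$, $m\le3n-6+6g$, and $2m/n\to c$, then $P_g(n,m)$ converges exponentially to $\UIPG(c)$. Moreover,
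\begin{enumerate}
\item $\UIPG(c)=\GWT(c)$ for $0\le c\le1$;
\item $\UIPG(c)=(c-1)T_\infty+(2-c)\GWT(1)$ for $1\le c\le2$;
\item for $2<c<6$, $\UIPG(c)$ arises from the closure of an infinite two-type binary tree by substituting independent finite graphs for its edges and vertices (Definition~\ref{def:limit});
\item $\UIPG(6)$ is the local limit of uniform simple planar triangulations.
\end{enumerate}
\end{thm}

Thus $\UIPG(6)$ is the simple triangulation of \cite{AS} with the degree bias of its root removed, and $\UIPG(c^*)$ is Stufler's limit.

The hypothesis $g=o(n)$ cannot be weakened to $g\le\theta n$ for any $\theta>0$. Indeed, for $1<c<1+\theta$ the graph $G(n,m)$ has with high probability (\emph{whp}) cycle rank, and hence genus, less than $\theta n$. So for $g=\lfloor\theta n\rfloor$ the local limit of $P_g(n,m)$ is $\GWT(c)\ne\UIPG(c)$.

Kang and Missethan also described the largest component and the rest of the graph separately \cite[Theorem 1.6]{KM}. We remove the logarithmic restriction from that statement too.

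\begin{thm}\label{thm:parts}
Let $g=o(n)$ and $m=n+o(n)$. Let $L$ be the largest component of $P_g(n,m)$ and $S$ the union of the other components. Then whp $L$ has $n-o(n)$ vertices, and the order of $S$ tends to infinity in probability. The local limit of $L$ is $T_\infty$ and that of $S$ is $\GWT(1)$.
\end{thm}

\subsection{Outline of the paper}
Section~\ref{sec:prelim} collects general tools and Section~\ref{sec:strategy} explains the method. Sections~\ref{sec:three} and~\ref{sec:connected} deal with $3$-connected and connected planar graphs, and Section~\ref{sec:sparse} with the case $c\le2$. The main results are proved in Section~\ref{sec:proofs}. Section~\ref{sec:discussion} gives an enumerative consequence.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation for graphs}
Graphs are simple, and $v(G)$ and $e(G)$ denote the numbers of vertices and edges. Genus is additive over components and over blocks \cite{BHKY}.

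Given a graph on $[n]$ and an ordering of its components, we \emph{link} it by joining the least vertices of consecutive components. The result is connected and has the same genus. The original graph and the ordering can be recovered from the set of new edges and one further bit.

For $k\ge3$ and $k-1\le l\le3k-6$ there is a planar graph with $k$ vertices, $l$ edges, and a Hamilton path. An automorphism is determined by the image of this directed path, so there are at most $2^{l+1}$ automorphisms. Hence
\begin{equation}\label{eq:ham}
|\cP(k,l)|\ge k!/8^k .
\end{equation}

\subsection{Perturbations and regularity}
For deterministic graphs we write $G_n\to\nu$ if $v(G_n)\to\infty$ and $\dd(G_n,\nu)\to0$. The degree of a uniform vertex then converges in law and in mean, so it is uniformly integrable. Consequently:
\begin{itemize}
\item[$(*)$] any $o(v(G_n))$ vertices of $G_n$ meet only $o(v(G_n))$ edges, and for fixed $\ell$ only $o(v(G_n))$ vertices lie within distance $\ell$ of them.
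\end{itemize}
Note also that a disjoint union of graphs within distance $\eps$ of $\nu$ is within distance $\eps$ of $\nu$.

We call $G'$ an \emph{$\eta$-perturbation} of $G$ if $e(G')\le e(G)+\eta v(G)$ and $G-A\cong G'-A'$ for some sets $A,A'$ of at most $\eta v(G)$ vertices.

\begin{lem}\label{lem:perturb}
For all $\nu$ and $\eps>0$ there is $\eta>0$ such that $\dd(G,\nu)\le\eta$ implies $\dd(G',\nu)\le\eps$ for every $\eta$-perturbation $G'$ of $G$.
\end{lem}
\begin{proof}
It suffices to show that if $G_n\to\nu$ and $G_n'$ is an $o(1)$-perturbation of $G_n$, then $G_n'\to\nu$. Put $N=v(G_n)$. By $(*)$ we have $G_n-A\to\nu$ and $e(G_n-A)=e(G_n)-o(N)$. So only $o(N)$ edges of $G_n'$ meet $A'$. Apply $(*)$ to their ends in $G_n'-A'\cong G_n-A$. This shows that all but $o(N)$ vertices have the same $\ell$-ball in $G_n'$ as in $G_n'-A'$.
\end{proof}

\begin{definition}
A finite measure on finite graphs, or a random finite graph, is \emph{$\nu$-regular} if for every $\eps>0$ the mass of $\{G:v(G)=k,\ \dd(G,\nu)>\eps\}$ decays exponentially in $k$.
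\end{definition}
Factors that are polynomial in $v(G)$ do not affect this decay.

\subsection{Branching processes}
Our branching processes have finitely many types and are almost surely finite. Each node independently draws a \emph{piece} from a countable set, with a law depending on its type. The piece determines the finite list of types of its children. We write $\tau$ for the resulting tree with its pieces, $|\tau|$ for its number of nodes, and $\tau_v$ for the subtree formed by $v$ and its descendants. The law of $\tau$ when the root has type $a$ is $\mu_a$, with expectation $\EE_a$.

\begin{lem}\label{lem:fringe}
Let $\phi(\tau)$ depend only on the first $h$ generations. Suppose that, for every type $a$, we have $\EE_a\phi<0$ and $\EE_ae^{t_0|\phi|}<\infty$ for some $t_0>0$. Then there is $t>0$ such that $\PP[\sum_v\phi(\tau_v)\ge s]\le e^{-ts}$ for all $s$.
\end{lem}
\begin{proof}
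Choose $t>0$ with $\EE_ae^{ht\phi}\le1$ for all $a$. Let $Z_j$ be the sum of $\phi(\tau_v)$ over the nodes whose depth is congruent to $j$ modulo $h$. If we reveal $h$ generations at a time, the partial products of $e^{htZ_j}$ form a supermartingale. Thus $\EE e^{htZ_j}\le1$ by Fatou's lemma. H\"older's inequality gives $\EE e^{t(Z_0+\dots+Z_{h-1})}\le1$, and Markov's inequality finishes the proof.
\end{proof}

Let $N_a(t)$ be the number of nodes of type $a$ in a tree $t$. A sequence of trees $t_n$ with $|t_n|\to\infty$ is \emph{typical} if, for every finite tree $s$ with root of type $a$,
\begin{equation}\label{eq:typical}
\#\{v:(t_n)_v=s\}=\mu_a(s)N_a(t_n)+o(|t_n|).
\end{equation}

\begin{coro}\label{cor:typical}
If a set $\mathcal B$ of trees contains no typical sequence, then $\PP[\tau\in\mathcal B,\ |\tau|=k]$ decays exponentially in $k$.
\end{coro}
\begin{proof}
Enumerate the finite trees as $s_1,s_2,\dots$. There is $j$ such that every $t\in\mathcal B$ with $|t|\ge j$ has an error exceeding $|t|/j$ in \eqref{eq:typical} for one of $s_1,\dots,s_j$. Otherwise the exceptions would form a typical sequence. Apply Lemma~\ref{lem:fringe} to $\phi(\tau)=\pm(\mathbf 1_{\tau=s_i}-\mu_a(s_i))-1/(2j)$ for $i\le j$, where $a$ is the type of the root of $\tau$.
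\end{proof}

The passage from subtree counts to local limits in the next proof is due to Aldous \cite{Al}.

\begin{coro}\label{cor:tree}
The uniformly random tree on $[n]$ converges exponentially to $T_\infty$.
\end{coro}
\begin{proof}
Let $\mu$ be the law of $\GWT(1)$ as a plane tree, and let $v_0$ be a uniform node of a tree from a typical sequence. Let $s$ be a tree with a marked node $x$ at depth $k$. The probability that the subtree at the $k$-th ancestor of $v_0$, marked at $v_0$, equals $(s,x)$ tends to $\mu(s)$. After forgetting the plane order, these numbers give the law of the first $k+1$ path vertices of $T_\infty$ with their attached trees. So typical sequences converge to $T_\infty$. The random tree on $[n]$ is $\GWT(1)$ conditioned on having $n$ nodes, an event of probability $\Theta(n^{-3/2})$. Now use Corollary~\ref{cor:typical}.
\end{proof}

\subsection{Numbers of maps}
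All maps are on orientable surfaces.

\begin{lem}\label{lem:maps}
\begin{enumerate}
\item There are at most $e^{O(N)}N^{2g}$ rooted maps of genus at most $g$ with at most $N$ edges.
\item At least $(g!)^2$ rooted maps of genus $g$ have one vertex and one face.
\item For $g,m=O(n)$, at most $n!\,n^{2g}e^{O(n)}/\kappa!$ graphs in $\cP_g(n,m)$ have $\kappa$ components.
\end{enumerate}
\end{lem}
\begin{proof}
The numbers $b_h(N)$ of rooted one-face maps of genus $h$ with $N$ edges satisfy the Harer--Zagier recurrence \cite{HZ}
\[
(N+1)b_h(N)=2(2N-1)b_h(N-1)+(N-1)(2N-1)(2N-3)b_{h-1}(N-2).
\]
By induction, $b_h(N)\le5^NN^{2h}$ and $b_h(2h)\ge(h!)^2$. The second bound is (ii). Deleting the edges of a spanning tree of the dual turns any map into a one-face map. The deleted edges are non-crossing chords of that face, so they and the root can be restored in $e^{O(N)}$ ways. This gives (i). For (iii), link the graph in each of the $\kappa!$ orders, embed the result, and apply (i) with $N=m+n$.
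\end{proof}

\section{Proof strategy for main results}\label{sec:strategy}

\subsection{Exponential bounds}
We bound the number of atypical graphs only up to factors $e^{o(n)}$, and show that it is exponentially smaller than the total. Such a bound survives any conditioning of probability $e^{-o(n)}$. By Lemma~\ref{lem:perturb} it also survives small modifications that can be recorded in $o(n)$ bits. This lets us fix $m$, reach the boundary values $c=2$ and $c=6$, and let the genus grow, without any uniform asymptotic formulas.

\subsection{Average degree above two}
We start with $3$-connected graphs, using the closure of binary trees due to Fusy, Poulalhon, and Schaeffer \cite{FPS}. Addario-Berry \cite{AB} first used this closure to obtain a local limit; his model corresponds to $p=1/2$ below. We then pass to $2$-connected and connected graphs by applying one substitution lemma twice. The representation by Boltzmann branching processes follows Fusy \cite{Fu}, and the description of the limit as a decorated core follows Stufler \cite{St}. The additional ingredient is that regularity passes through each substitution. Finally, a graph of genus $o(n)$ is cut into small planar parts and compared with a planar graph.

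\subsection{Average degree at most two}
A switching argument shows that the $2$-core has $o(n)$ edges. Given the $2$-core, the rest is a uniform forest conditioned on an event of probability $e^{-o(n)}$.

\section{Local structure of $3$-connected planar graphs}\label{sec:three}

\subsection{Closure of binary trees}
A \emph{binary tree} is rooted and has black and white nodes, with adjacent nodes coloured differently. Each node has a first and a second position, and each position holds either a child or a \emph{stem} (a dangling half-edge). The \emph{contour word} of a binary tree $t$ is $w(t)=w_1w_2$. Here $w_i=\mathsf s$ if position $i$ of the root holds a stem, and $w_i=\mathsf e\,w(t_i)\,\mathsf e$ if it holds the subtree $t_i$. A \emph{local closure} replaces a factor $\mathsf{seee}$ by $\mathsf e$. It extends the stem to an edge which, with the three following edge sides, bounds a quadrangular face.

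A planar quadrangulation, or a dissection of a hexagon into quadrangles, is \emph{irreducible} if it is simple, has at least four faces, and each of its $4$-cycles bounds a face. The second part of the next theorem is classical.

\begin{thm}[\cite{FPS}]\label{thm:FPS}
Add a third stem at the root of a binary tree and forget the root. Perform all local closures around the tree; their order does not matter. Then join the remaining stems to a surrounding hexagon. This is a bijection from unrooted binary trees to irreducible dissections of the hexagon, and the nodes become the inner vertices.

Drawing the black diagonal of every face is a bijection from rooted irreducible quadrangulations with $i$ black and $j$ white vertices to rooted $3$-connected planar maps with $i$ vertices and $j$ faces.
\end{thm}

Deleting an edge from an irreducible quadrangulation leaves an irreducible dissection. So every $3$-connected planar map with $i$ vertices and $j$ faces is \emph{encoded} by a binary tree with $i-3$ black and $j-3$ white nodes. Any stem may serve as the root stem, and each tree encodes a bounded number of maps.

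Conversely, every irreducible dissection extends to an irreducible quadrangulation by a fixed \emph{cap}. Surround the hexagon by a second one, join corresponding vertices, and add a vertex adjacent to three alternate vertices of the new hexagon. All new $4$-cycles are facial.

Let $\Gamma(t)$ be the graph on the black nodes of $t$ formed by the black diagonals of the faces created by local closures within $w(t)$. Then $\Gamma(t_v)\subseteq\Gamma(t)$ for every node $v$. By Theorem~\ref{thm:FPS}, $\Gamma(t)$ is simple and planar, and is a subgraph of every map that $t$ encodes.

\subsection{The limit}
In the \emph{$(p,q)$-process}, each position of a black node holds a child with probability $p$, and each position of a white node with probability $q$, independently. Suppose that $4pq=1$ and $p\in[1/4,1]$, so that the process is critical.

Define an infinite tree $\tau_\infty$ as follows. Start with a node $v_0$ of colour $a$ whose subtree has law $\mu_a$, and give it ancestors $v_1,v_2,\dots$. Each $v_{k-1}$ occupies a uniformly random position of $v_k$, and the other position is filled as in the $(p,q)$-process. Put $\pi_\bullet=1$ and $\pi_\circ=2p$. If $s$ has a root of colour $b$ and a marked node $x$ of colour $a$ at depth $k$, then
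\begin{equation}\label{eq:spine}
\PP\big[((\tau_\infty)_{v_k},v_0)=(s,x)\big]=\mu_b(s)\,\pi_b/\pi_a .
\end{equation}
For black $v_0$, let $M_\infty(p)$ be the component of $v_0$ in $\bigcup_k\Gamma((\tau_\infty)_{v_k})$, rooted at $v_0$.

\begin{lem}\label{lem:closure}
Let $4pq=1$. If $t_n$ is typical for the $(p,q)$-process and encodes $M_n$, then $M_n\to M_\infty(p)$.
\end{lem}
\begin{proof}
By \eqref{eq:typical}, black nodes have $2p+o(1)$ children on average, so $N_\circ(t_n)/N_\bullet(t_n)\to2p$. Using \eqref{eq:typical} again, for a uniform node of colour $a$ in $t_n$ the marked subtree at its $k$-th ancestor converges in law to \eqref{eq:spine}.

Let $\Gamma_K(t)$ be the graph on all black nodes of $t$ whose edges are those of the graphs $\Gamma(t_v)$ with $|t_v|\le K$. The component of a node in $\Gamma_K(t)$ is determined by the subtree at its $K$-th ancestor. Hence $\Gamma_K(t_n)\to\nu_K$, where $\nu_K$ is the law of $\Gamma_K(\tau_\infty)$ rooted at $v_0$. By planarity $\deg\nu_K\le6$, so $\deg M_\infty(p)\le6$ by monotone convergence.

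The right-hand side of \eqref{eq:spine} does not depend on which black node of $s$ is marked, and the law of the tree above $v_k$ depends only on the colour of $v_k$. So every black node of $\tau_\infty$, like $v_0$, has finite degree almost surely. It follows that $\dd(\nu_K,M_\infty(p))\to0$.

It remains to show that $\Gamma_K(t_n)$ contains most edges of $M_n$. The map has $|t_n|+4$ edges, the tree has $|t_n|+1$ stems, and each stem closed within a subtree of at most $K$ nodes gives one edge of $\Gamma_K(t_n)$. Give $\mathsf s$ the value $2$ and $\mathsf e$ the value $-1$. By induction, a stem is closed as soon as the sum of values starting with that stem reaches $-1$. Also by induction, every word $w(t)$ has sum $4$.

Take a stem at $v_0$ in $\tau_\infty$, for either colour of $v_0$. The sum from this stem to the end of the word of $v_0$ is $2$ or $4$. Continuing from the end of the word of $v_{k-1}$ to the end of the word of $v_k$ adds $1$ if $v_{k-1}$ is in the first position, and $-1$ otherwise. These sums form a simple random walk, which reaches $-1$ almost surely. So the stem is closed within the finite subtree of some ancestor. Therefore
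\[
\lim_{K\to\infty}\limsup_{n\to\infty}\frac{e(M_n)-e(\Gamma_K(t_n))}{|t_n|}=0 .
\]
If $K=K(n)\to\infty$ slowly, then $\Gamma_K(t_n)\to M_\infty(p)$ and $M_n$ is an $o(1)$-perturbation of $\Gamma_K(t_n)$. Lemma~\ref{lem:perturb} completes the proof.
\end{proof}

Give black nodes weight $uz$ and white nodes weight $z$. The generating functions $U$ and $V$ of black-rooted and white-rooted binary trees satisfy
\begin{equation}\label{eq:UV}
U=uz(1+V)^2,\qquad V=z(1+U)^2 .
\end{equation}
Wherever they converge, we put $p=V/(1+V)$ and $q=U/(1+U)$.

\begin{lem}\label{lem:three}
Let $u,z>0$, and suppose that the weights $u^{v(G)}z^{e(G)}/v(G)!$ of the labelled $3$-connected planar graphs have a finite sum. Then $U$ and $V$ converge at $(u,z)$, and $4pq\le1$. If $4pq=1$, the weights are $M_\infty(p)$-regular. If $4pq<1$, they are $\nu$-regular for every $\nu$.
\end{lem}
\begin{proof}
By Whitney's uniqueness of embeddings we may work instead with maps of weight $u^{v}z^{e}$, at the cost of polynomial factors. The weight of a map is $u^3z^4$ times that of a tree encoding it.

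Capping is polynomially-many-to-one and changes weights by a bounded factor. So $U$ and $V$ converge at $(u,\lambda z)$ for every $\lambda<1$. There \eqref{eq:UV} gives $U\ge u(\lambda z)^3U^4$, so $U$ and $V$ stay bounded as $\lambda\uparrow1$. Hence they converge at $(u,z)$.

The normalised tree weights are the laws of the $(p,q)$-process. This process is therefore almost surely finite, which forces $4pq\le1$. If $4pq<1$, its size has an exponential tail. If $4pq=1$, apply Corollary~\ref{cor:typical} and Lemma~\ref{lem:closure} to the set of trees that encode a map at distance more than $\eps$ from $M_\infty(p)$.
\end{proof}

By Tutte \cite{Tu}, there are $n!\,(256/27)^ne^{o(n)}$ planar triangulations (maximal planar graphs) on $[n]$.

\begin{lem}\label{lem:tri}
The uniform planar triangulation on $[n]$ converges exponentially to $M_\infty(1)$.
\end{lem}
\begin{proof}
An encoding tree has $i=n-3$ black nodes and $2i-1$ white nodes. So exactly $3i-(3i-2)=2$ stems lie at black nodes. Use one as the root stem, and replace the other by a white node with two stems. In the $(1,1/4)$-process the resulting tree has probability $(1/4)^{i-1}(3/4)^{3i+1}=\Theta((27/256)^n)$, and it arises from $O(n)$ maps. The replacement does not affect typicality. The claim now follows from Corollary~\ref{cor:typical}, Lemma~\ref{lem:closure}, and Tutte's count.
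\end{proof}

\section{Local structure of connected planar graphs}\label{sec:connected}

\subsection{Substitution}
Let $\sX$ be a random finite graph of finite expected size, with either one \emph{pole}, or two poles whose exchange preserves its law. For a graph $Y$, form $Y[\sX]$ by attaching an independent copy of $\sX$ to each vertex (one pole), or by replacing each edge with an independent copy (two poles).

For $o\in V(Y)$ put $a_o(o)=1$. For a non-pole vertex $w$ of a copy, put $a_o(w)=1$ if the copy is attached at $o$, and $a_o(w)=1/2$ if it replaces an edge at $o$. In all other cases put $a_o(w)=0$. Thus $\sum_oa_o(w)=1$ for every vertex $w$ of $Y[\sX]$. If $(Y,o)$ has law $\nu$, define the law $\nu[\sX]$ by
\[
\int f\,\mathrm d\nu[\sX]=\frac{\EE\sum_wa_o(w)f(Y[\sX],w)}{\EE\sum_wa_o(w)} .
\]
The denominator and $\deg\nu[\sX]$ are finite.

\begin{lem}\label{lem:decorate}
Let $\sX$ have bounded size and let $\eps>0$. There are $\eta,\delta>0$ such that $\PP[\dd(Y[\sX],\nu[\sX])>\eps]\le e^{-\delta v(Y)}$ whenever $v(Y)\ge1/\eta$ and $\dd(Y,\nu)\le\eta$.
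\end{lem}
\begin{proof}
Arguing by contradiction, it suffices to prove an exponential bound along each sequence $Y\to\nu$. The numbers of vertices and edges of $Y[\sX]$ are concentrated by Hoeffding's inequality.

Let $f$ be the indicator of a given $\ell$-ball. Then $\sum_wf(Y[\sX],w)=\sum_oF(o)$, where $F(o)=\sum_wa_o(w)f(Y[\sX],w)$. We have $F(o)=O(1+\deg_Y(o))$, and $F(o)$ is determined by the $(\ell+2)$-ball of $o$ in $Y$ and the copies on it. By uniform integrability, the vertices $o$ whose $(2\ell+4)$-ball has more than $J$ vertices contribute an arbitrarily small multiple of $v(Y)$ when $J$ is large.

For the sum over the remaining $o$, the mean divided by $v(Y)$ converges to the corresponding expectation under $\nu$. Changing one of the $O(v(Y))$ copies changes this sum by a bounded amount. The bounded differences inequality \cite{McD} applies, and finitely many $f$ suffice for a given $\eps$.
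\end{proof}

A \emph{substitution scheme} is a branching process whose pieces are finite graphs with one or two poles and with one \emph{slot} for each child. A slot is a vertex or an ordered pair of vertices. The graph $G(\tau)$ is built recursively, by identifying the poles of the graph of each child of the root with its slot in the root piece. Put $\|\tau\|=v(G(\tau))+e(G(\tau))$. We assume the following.
\begin{itemize}
\item[(S1)] A piece with $k$ slots has $O(k+1)$ vertices and edges. Moreover $|\tau|=O(v(G(\tau)))$, and $\EE_a\|\tau\|<\infty$ for every type $a$.
\item[(S2)] Some pieces are \emph{principal}. The number of slots of the other pieces has an exponential tail.
\item[(S3)] Each principal piece comes from a connected planar graph $Y$, and all its slots have a fixed type $a_0$. Either every principal piece is $Y$ with a slot at each vertex but one, or every principal piece is $V(Y)$ with a slot in place of each edge but one. For every type, the measure induced on the graphs $Y$ is $\nu$-regular.
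\end{itemize}
Let $\sX$ be $G(\tau)$ for a root of type $a_0$. If it has two poles, we assume that it is symmetric in law.

\begin{lem}\label{lem:scheme}
In a substitution scheme, $G(\tau)$ is $\nu[\sX]$-regular.
\end{lem}
\begin{proof}
Fix $\eps>0$, and take $\eta$ from Lemma~\ref{lem:perturb} for $\nu^*=\nu[\sX]$. Let $\gamma>0$ be small in terms of $\eta$ and the constants in (S1). Let $\sX_K$ equal $\sX$ when $\|\tau\|\le K$, and consist of the poles alone otherwise. By (S1) and dominated convergence we can fix $K$ such that
\[
\dd(\nu[\sX_K],\nu^*)\le\eta/2\qquad\text{and}\qquad2\,\EE_a\big[\|\tau\|\mathbf 1_{\|\tau\|>K}\big]<\gamma\quad\text{for all }a .
\]

Call a node $v$ \emph{heavy} if $\|\tau_v\|>K$. Ancestors of heavy nodes are heavy. The \emph{cell} of $v$ is its piece with the graphs of its non-heavy children substituted, and the other slots left empty. A cell is \emph{bad} if its distance from $\nu^*$ exceeds $\eta$. Let $\beta(\tau)$ be the number of vertices plus edges of the root cell if that cell is bad, and $0$ otherwise. Put
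\[
\psi(\tau)=\mathbf 1_{\|\tau\|>K}\,(1+\beta(\tau)).
\]
Then $\psi$ depends on boundedly many generations, and $\EE_a\psi<\gamma$.

We claim that $\psi$ has an exponential tail. A cell with $k$ slots has size $O_K(k+1)$, so (S2) handles the non-principal pieces. For a principal piece, the cell is distributed as $Y[\sX_K]$ with one copy omitted. By (S3) and Lemmas~\ref{lem:decorate} and~\ref{lem:perturb}, the probability that $v(Y)=j$ and the cell is at distance more than $\eta/2$ from $\nu[\sX_K]$ decays exponentially in $j$. This proves the claim.

By Lemma~\ref{lem:fringe} with $\phi=\psi-\gamma$, the probability that $|\tau|=k$ and $\sum_v\psi(\tau_v)\ge2\gamma k$ decays exponentially in $k$. Now suppose that the root is heavy and $\sum_v\psi(\tau_v)<2\gamma|\tau|$. The graph $G(\tau)$ arises from the disjoint union of the cells of the heavy nodes by identifying poles with slots. These identifications involve at most $8\gamma|\tau|$ vertices, and the bad cells have total size at most $2\gamma|\tau|$. So $G(\tau)$ is an $\eta$-perturbation of the disjoint union of the good cells. That union is within distance $\eta$ of $\nu^*$, and hence $\dd(G(\tau),\nu^*)\le\eps$.
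\end{proof}

\subsection{Boltzmann planar graphs}
We recall the classical decomposition of planar graphs; see \cite{BGW} and \cite[Section 2]{GN}. A \emph{block} is a single edge or a $2$-connected planar graph. A \emph{network} is a connected graph with two unlabelled poles that becomes a block when the poles are made adjacent. Every network is of exactly one of four kinds:
\begin{itemize}
\item a single edge;
\item \emph{series}: a non-series network followed by a network;
\item \emph{polyhedral}: a $3$-connected planar graph with a directed root edge deleted and every other edge replaced by a network;
\item \emph{parallel}: a set of at least two networks of the first three kinds with common poles, at most one of them a single edge.
\end{itemize}

Let $C$, $B$, $D$ be the exponential generating functions of connected planar graphs, blocks, and networks, with $y$ marking edges. Let $H(u,z)$ be that of $3$-connected planar graphs with a directed root edge deleted and its ends unlabelled. With $u=xC_x(x,y)$, $D=D(u,y)$, and $F(u,z)=uz^2/(1+uz)$, we have
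\begin{equation}\label{eq:system}
u=xe^{B_u(u,y)},\qquad B_y(u,y)=\frac{u^2(1+D)}{2(1+y)},\qquad\log\frac{1+D}{1+y}=F(u,D)+H(u,D).
\end{equation}
In terms of $p$ and $q$, the Mullin--Schellenberg formula for $H$ reads
\begin{equation}\label{eq:MS}
F+2H=\frac z{1+z}-W,\qquad\text{where }W=\frac{z(1-p)(1-q)}{(1-pq)^3}.
\end{equation}

Let $\rho(y)$ be the radius of convergence of $C(\cdot,y)$. The next lemma also underlies the singularity analysis in \cite{GN}. We give a direct proof that is valid for all $y$.

\begin{lem}\label{lem:sub}
For every $y>0$, the quantities $u$, $\partial u/\partial x$, $D$, and $D_u$ are finite at $x=\rho(y)$.
\end{lem}
\begin{proof}
Let $x<\rho(y)$. Both $u$ and $D$ increase strictly with $x$. So $(u,D)$ is an interior point of the domain of convergence of $H$, and $4pq<1$ there by Lemma~\ref{lem:three}. From \eqref{eq:UV},
\[
uz^2=p(1-p)q(1-q)\le\tfrac1{16},\qquad zp_z=\frac{p(1-p)(1+2q)}{1-4pq},\qquad zq_z=\frac{q(1-q)(1+2p)}{1-4pq}.
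\]
The last two identities give $zW_z/W=(1-p)(1-q)/(1-pq)>0$. So \eqref{eq:MS} yields $F_z+2H_z\le(1+z)^{-2}$. Also $uH_u\le zH_z$ term by term. Differentiating the last equation of \eqref{eq:system} with respect to $u$ now gives
\[
\Big(\frac D{(1+D)^2}+H_z\Big)uD_u\le\frac{uD^2}{(1+uD)^2}+DH_z .
\]
Since $uD^2\le1/16$, it follows that
\begin{equation}\label{eq:Du}
uD\cdot uD_u\le\max\Big\{\Big(\frac{uD+uD^2}{1+uD}\Big)^2,\ uD^2\Big\}\le1 .
\end{equation}

Every block other than the single edge has at least as many edges as vertices. Hence $u^2B_{uu}\le u^2y/2+(u\partial_u-1)(yB_y)$. The last equation of \eqref{eq:system} gives $D-y\ge F(u,D)$, that is, $y\le D/(1+uD)$. Combining these facts with \eqref{eq:system} and \eqref{eq:Du}, we obtain
\[
uB_{uu}\le uy+\frac{uy}2(D+uD_u)\le\frac{uD+17/32}{1+uD}.
\]
As $D\ge y$ and $uD^2\le1/16$, both $u$ and $D$ stay bounded when $x\uparrow\rho(y)$. So $D_u$ stays bounded, and $uB_{uu}$ stays bounded away from $1$. Finally $x\,\partial u/\partial x=u/(1-uB_{uu})$, and monotone convergence completes the proof.
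\end{proof}

From now on $x=\rho(y)$. Let $\sC$ be the random connected planar graph with one pole, in which each labelled rooted graph $G$ has probability $x^{v(G)}y^{e(G)}/(v(G)!\,u)$. Let $\sD$ be the random network in which a network with $i$ labelled vertices and $j$ edges has probability $u^iy^j/(i!\,D)$. By Lemma~\ref{lem:sub}, both have finite expected size. Let $p$ and $q$ be evaluated at $(u,D)$.

\begin{lem}\label{lem:connected}
For every $y>0$ we have $4pq=1$, and $\sC$ is $M_\infty(p)[\sD][\sC]$-regular.
\end{lem}
\begin{proof}
Let $\nu$ be any law for which the weights of Lemma~\ref{lem:three} at $(u,D)$ are regular.

The decomposition of networks generates $\sD$ by a substitution scheme with three types: arbitrary networks, non-series networks, and networks that are series or polyhedral. A series piece has two slots. A parallel piece has an optional edge and a conditioned Poisson number of slots. The polyhedral pieces are principal, and their graphs $Y$ have probability proportional to $e(Y)u^{v(Y)}D^{e(Y)}/v(Y)!$. Every node contributes an edge or has at least two children, so $|\tau|\le2e(G(\tau))$. Thus (S1)--(S3) hold, and $\sD$ is $\nu[\sD]$-regular by Lemma~\ref{lem:scheme}.

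Networks with adjacent poles are exactly blocks with a directed root edge. Hence the weights $u^{v(Y)}y^{e(Y)}/v(Y)!$ of the blocks are $\nu[\sD]$-regular.

The first equation of \eqref{eq:system} generates $\sC$ by a scheme with two types. A vertex piece is a single pole carrying a Poisson number of slots for blocks. A block piece is principal. It is a block $Y$, drawn with probability proportional to $v(Y)u^{v(Y)}y^{e(Y)}/v(Y)!$, with one vertex as its pole and a slot of vertex type at every other vertex. Here $|\tau|\le2v(G(\tau))$. By Lemma~\ref{lem:scheme}, $\sC$ is $\nu[\sD][\sC]$-regular.

If $4pq<1$, we could take $\nu$ to be a single vertex. The root of $\nu[\sD][\sC]$ is then isolated with positive probability, so this law is far from all large connected graphs. Thus $v(\sC)$ would have an exponential tail, which contradicts $x=\rho(y)$. So $4pq=1$, and we may take $\nu=M_\infty(p)$.
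\end{proof}

\subsection{Prescribing the number of edges}
We use the following result of Gim\'enez and Noy.

\begin{thm}[{\cite[Theorem 3]{GN}}]\label{thm:GN}
For $c\in(2,6)$, take $y>0$ with $-y\rho'(y)/\rho(y)=c/2$. Then $|\cP(n,\lfloor cn/2\rfloor)|=\Theta(n^{-4})\,n!\,\rho(y)^{-n}y^{-cn/2}$.
\end{thm}

\begin{definition}\label{def:limit}
For $c\in(2,6)$ and this $y$, put
\[
\UIPG(c)=M_\infty(p)[\sD][\sC],\qquad\sigma(c)=-\log\rho(y)-\tfrac c2\log y .
\]
By \eqref{eq:UV} and $4pq=1$, the parameter $p\in(1/4,1)$ is the solution of $(4p-1)^2=16p(1-p)D$. Put also $\UIPG(6)=M_\infty(1)$ and $\sigma(6)=\log(256/27)$. For $c\le2$, define $\UIPG(c)$ as in Theorem~\ref{thm:main}.
\end{definition}

\begin{lem}\label{lem:planar}
Let $c\in(2,6]$ and $\eps>0$. There is $\delta>0$ such that, whenever $m\le3n-6$ and $2m/n\to c$,
\begin{enumerate}
\item $|\cP(n,m)|\ge n!\,e^{\sigma(c)n-o(n)}$;
\item at most $n!\,e^{(\sigma(c)-\delta)n+o(n)}$ connected graphs $G\in\cP(n,m)$ have $\dd(G,\UIPG(c))>\eps$.
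\end{enumerate}
\end{lem}
\begin{proof}
Let $c<6$. The graph $\sC$ equals each connected graph in $\cP(n,m)$ with probability $e^{-\sigma(c)n+o(n)}/n!$. So (ii) follows from Lemma~\ref{lem:connected}. For (i), fix a small $\gamma>0$ and put $k=\lfloor\gamma n\rfloor$. Place a planar graph with $\lfloor c(n-k)/2\rfloor$ edges on $[n-k]$. The number of missing edges is $ck/2+o(n)\in[k,3k-6]$, and we place them on the other $k$ vertices. Theorem~\ref{thm:GN} and \eqref{eq:ham} give at least $(n-k)!\,k!\,e^{\sigma(c)n-O(\gamma n)}$ graphs. Now let $\gamma\to0$.

Let $c=6$, and put $j=3n-6-m=o(n)$. Every $G\in\cP(n,m)$ is obtained by deleting $j$ edges from a triangulation, and $\binom{3n}j=e^{o(n)}$. So (ii) follows from Lemmas~\ref{lem:perturb} and~\ref{lem:tri}. For (i), take a triangulation on $[n-j]$ with an edge $ab$. Arrange the other $j$ vertices in a path, join all of them to $a$, and join the first one to $b$. This gives $(n-j)!\,j!\,e^{\sigma(6)n-o(n)}$ graphs in $\cP(n,m)$.
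\end{proof}

\section{Local structure of forests and the $2$-core}\label{sec:sparse}

\begin{lem}\label{lem:forest}
If $m<n$ and $2m/n\to c\in[0,2]$, then the uniform forest on $[n]$ with $m$ edges converges exponentially to $\UIPG(c)$.
\end{lem}
\begin{proof}
The case $c=0$ is trivial. Otherwise put $\lambda=\min(c,1)$, $x=\lambda e^{-\lambda}$, and $\alpha=(2-c)/(2-\lambda)$. Then $\UIPG(c)=\alpha\GWT(\lambda)+(1-\alpha)T_\infty$.

Let $\mathsf T$ be the random tree in which each labelled tree on $k$ vertices has probability proportional to $x^k/k!$. By Cayley's formula, the normalising constant is $\lambda-\lambda^2/2$ and $\EE v(\mathsf T)=2/(2-\lambda)>1$. Biasing $\mathsf T$ by its order and rooting it uniformly gives $\GWT(\lambda)$. The components of the forest, in random order, are $\kappa=n-m$ independent copies of $\mathsf T$ conditioned to have total order $n$. Note that $\kappa\,\EE v(\mathsf T)=\alpha n+o(n)$.

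We claim that the condition has probability $e^{-o(n)}$. If $c=2$, put $j=\kappa=o(n)$. If $c<2$, the law of large numbers gives $j=o(n)$, with $j\ge1$, such that with probability at least $1/2$ the first $\kappa-j$ trees have total order $\alpha n+o(n)$ and at most $n-j$. In both cases let the next $j-1$ trees be single vertices, and let the last tree have the missing order $s\ge1$. We have $\PP[v(\mathsf T)=s]=\Theta((ex)^ss^{-5/2})$, and either $ex=1$ or $s=o(n)$. This proves the claim.

Fix $\eps>0$ and a large $K$. By the claim and Hoeffding's inequality, with exponentially high probability the number of components of each isomorphism type of order at most $K$ is as close as we like, relative to $n$, to its unconditioned mean. These components then contribute $\alpha\GWT(\lambda)$ to the law of the uniformly rooted forest, up to an error $\eps$ in total variation.

Given their orders, the components are independent uniform trees. By Corollary~\ref{cor:tree}, one of order $k>K$ is at distance more than $\eps$ from $T_\infty$ with probability at most $e^{-\delta k}$, where $\delta$ does not depend on $K$. So such components cover more than $\eps n$ vertices with probability at most $2^{n/K}e^{-\delta\eps n}$. This is exponentially small for large $K$. Outside these exceptional events, the forest is within distance $O(\eps)$ of $\UIPG(c)$.
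\end{proof}

The \emph{$2$-core} of a graph is its largest subgraph of minimum degree at least two. It includes the cycles of unicyclic components, and it has the same genus as the graph.

\begin{lem}\label{lem:core}
Let $g=o(n)$, $2m/n\to c\le2$, and $\eps\in(0,1)$. The probability that the $2$-core of $P_g(n,m)$ has at least $2\eps n$ edges is exponentially small.
\end{lem}
\begin{proof}
We have $|\cP_g(n,m)|\ge n^{m-o(n)}$. For $m\ge n$ this follows from \eqref{eq:ham}, and for $m<n$ by counting paths with $m$ edges. A graph of cycle rank $\beta$ has $\kappa=n-m+\beta$ components. By Lemma~\ref{lem:maps}(iii) and $\kappa!\ge n^\kappa e^{-n}$, there are at most $n^{m-\beta+o(n)}$ such graphs. So we may assume that $\beta\le\eps^2n/100$.

Fix $\beta$ and the number $n'$ of vertices outside tree components. Let $N_k$ count the graphs in $\cP_g(n,m)$ with these parameters whose $2$-core has $k$ vertices. Such a $2$-core has at most $k+\beta$ edges, and at most $2\beta$ vertices of degree three or more. It has at most $\beta$ triangles containing a vertex of degree two, since each has an edge lying in no other triangle. So at least $k-5\beta$ vertices $v$ have degree two in the $2$-core and non-adjacent neighbours $a,b$ there.

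For such a $v$, replace the edges $va$ and $vb$ by $ab$. Then join $v$ to any of the $n'$ vertices that is not in the tree hanging from $v$. These trees are disjoint, so there are at least $(k-5\beta-1)n'$ choices in total. The result is counted by $N_{k-1}$, because its $2$-core is homeomorphic to the old one. To reverse the operation, we choose the new edge at $v$ in at most $n'-k+1$ ways, and $ab$ in at most $k+\beta$ ways. Hence, for $k\ge\eps n/2$ and large $n$,
\[
N_k\le\Big(1-\frac{k-1}n\Big)\frac{k+\beta}{k-5\beta-1}\,N_{k-1}\le\Big(1-\frac\eps4\Big)N_{k-1}.
\]
Iterating this and summing over $\beta$, $n'$, and $k$ shows that $k\ge\eps n$ has exponentially small probability.
\end{proof}

\section{Proofs of main results}\label{sec:proofs}

\subsection{Counting graphs of sublinear genus}
Let $g=o(n)$ and $m\le3n-6+6g$. We need a lower and an upper bound that carry the same factor $n^{2g}$.

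\begin{lem}\label{lem:lower}
If $2m/n\to c\in(2,6]$, then $|\cP_g(n,m)|\ge n!\,n^{2g}e^{\sigma(c)n-o(n)}$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:planar} we may assume that $g\ge1$. Take a rooted map of genus $g$ with one vertex and one face. Its first barycentric subdivision is a regular cell complex. So its second barycentric subdivision is a simple triangulation in which every $3$-cycle bounds a face. This triangulation has $k=22g+2$ vertices, and its graph determines it.

Label the vertices by $[k]$. The rooted map and the labelling can be recovered from the labelled graph once the original edges and the root are marked, and there are $e^{O(k)}$ markings. By Lemma~\ref{lem:maps}(ii) we obtain at least $k!\,(g!)^2e^{-O(k)}=k!\,n^{2g}e^{-o(n)}$ graphs on $[k]$. Each has $3k-6+6g$ edges.

There remain $m'\le3(n-k)$ edges to place. If $m'\le3(n-k)-6$, draw any planar graph with $m'$ edges on the other $n-k$ vertices inside a face. Otherwise draw a planar triangulation there, and add the at most six missing edges in the annulus between the two triangles. Lemma~\ref{lem:planar}(i) and $k!\,(n-k)!=n!\,e^{-o(n)}$ give the bound.
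\end{proof}

\begin{lem}\label{lem:transfer}
Let $\cA\subseteq\cP_g(n,m)$ consist of graphs with at most $n/\sqrt{\log n}$ components. There are $n'=n+o(n)$, $m'=m+o(n)$, and a set $\cA'\subseteq\cP(n',m')$ of connected graphs such that every member of $\cA'$ has an $o(1)$-perturbation in $\cA$, and
\[
\frac{|\cA|}{n!}\le n^{2g}e^{o(n)}\,\frac{|\cA'|}{n'!}.
\]
\end{lem}
\begin{proof}
We use two known facts. A graph with $O(n)$ vertices, bounded degree, and genus at most $g$ can be made planar by deleting $O(\sqrt{gn})$ edges \cite{DV}. A planar graph with $O(n)$ vertices can be split into components of order at most $K$ by deleting $O(n/\sqrt K)$ vertices \cite{LT}. Put $K=\lceil n/(g+1)\rceil$, which tends to infinity.

Embed $G\in\cA$. Replace each vertex of degree $d\ge1$ by a path on $d$ vertices, which take over its edges in their cyclic order. Call the path edges \emph{virtual} and the others \emph{real}. The new graph has genus at most $g$ and maximum degree at most three. So it has a set of $O(n/\sqrt K)$ vertices whose deletion leaves planar components of order at most $K$. Let $Z$ be the set of virtual edges that meet this set or a real edge incident with it. Delete $Z$, and contract all other virtual edges.

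The result is a planar graph $G_0$ whose components have order at most $K$. It has $m$ edges and $n'=n+N$ vertices, where $N=|Z|=O(n/\sqrt K)$. It has $\kappa\le N+n/\sqrt{\log n}=o(n)$ components. The graph $G_0+Z$ has genus at most $g$, and contracting $Z$ in it gives $G$. At the cost of a factor $O(n^2)$, we may assume that $N$ and $\kappa$ are the same for all $G\in\cA$.

Contract each component of $G_0$ in $G_0+Z$ to a point. Make the resulting multigraph connected by adding bridges, and embed it as a rooted map $R$ of genus at most $g$. This map has at most $N+\kappa=o(n)$ edges. The vertices and half-edges of a rooted map have a canonical order, and this orders the components of $G_0$.

For each of the $n'!$ labellings of $G_0$ by $[n']$, link $G_0$ in this order. We obtain a connected graph $G'\in\cP(n',m+\kappa-1)$, of which $G$ is an $o(1)$-perturbation. Let $\cA'$ be the set of all these graphs $G'$. In addition to $G'$, record:
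\begin{itemize}
\item the linking edges and the extra bit, in $e^{o(n)}$ ways;
\item the map $R$ and its edges that come from $Z$, in $n^{2g}e^{o(n)}$ ways by Lemma~\ref{lem:maps}(i);
\item for each end of an edge of $Z$, the rank of its label within its component, in $K^{2N}=e^{o(n)}$ ways;
\item the original names of the $n$ vertices obtained by contracting $Z$, in $n!$ ways.
\end{itemize}
These data determine $G$. They also determine the labelling of $G_0$, because different copies of a vertex of $G$ carry disjoint non-empty sets of edges of $G$. Hence $|\cA|\,n'!\le n!\,n^{2g}e^{o(n)}|\cA'|$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Fix $\eps>0$, and take $\eta$ from Lemma~\ref{lem:perturb} for $\UIPG(c)$. Call a graph \emph{bad} if its distance from $\UIPG(c)$ exceeds $\eps$.

Let $c>2$. By Lemmas~\ref{lem:maps}(iii) and~\ref{lem:lower}, the graphs with more than $n/\sqrt{\log n}$ components form a fraction $e^{-\omega(n)}$ of $\cP_g(n,m)$. Apply Lemma~\ref{lem:transfer} to the set $\cA$ of the remaining bad graphs. Every graph in $\cA'$ is at distance more than $\eta$ from $\UIPG(c)$. So Lemma~\ref{lem:planar}(ii) gives
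\[
|\cA|\le n!\,n^{2g}e^{(\sigma(c)-\delta)n+o(n)}
\]
for some $\delta>0$. By Lemma~\ref{lem:lower}, this is an exponentially small fraction of $\cP_g(n,m)$.

Let $c\le2$, and suppose that along a subsequence $G=P_g(n,m)$ is bad with probability $e^{-o(n)}$. By Lemma~\ref{lem:core} there are labelled graphs $Q=Q(n)$ with $o(n)$ edges such that, conditioned on having $2$-core $Q$, the graph $G$ is still bad with probability $e^{-o(n)}$.

Under this conditioning, $F=G-E(Q)$ is uniform among the forests on $[n]$ with $m-e(Q)$ edges in which the $k=v(Q)$ vertices of $Q$ lie in distinct trees. Every forest with that many edges has at least $k$ trees. So, by symmetry, a uniform forest separates the vertices of $Q$ with probability at least $1/\binom nk=e^{-o(n)}$. Lemma~\ref{lem:forest} now shows that $\dd(F,\UIPG(c))>\eta$ has exponentially small conditional probability. As $G$ is an $o(1)$-perturbation of $F$, this is a contradiction.

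Statements (i)--(iv) hold by Definition~\ref{def:limit} and Lemma~\ref{lem:tri}. Finally, let $c_k\to c$. Choose $n_1<n_2<\cdots$ and $m_k$ such that $|2m_k/n_k-c_k|\le1/k$ and $P(n_k,m_k)$ is within distance $1/k$ of $\UIPG(c_k)$ with probability at least $1/2$. These graphs converge to $\UIPG(c)$ by what we have proved. Hence $\dd(\UIPG(c_k),\UIPG(c))\to0$. \qed

\subsection{Proof of Theorem~\ref{thm:parts}}
We use three switchings in the style of \cite{MSW}. Let $G=P_g(n,m)$, and let $X$ be its number of isolated vertices. By Theorem~\ref{thm:main}, $G$ converges exponentially to $T_\infty$. In particular $\EE X=o(n)$, and whp $G$ has at least $n/4$ leaves.

\emph{The largest component.} If $v(L)\le(1-\eps)n$, then at least $\eps n^2/2$ pairs $\{a,b\}$ lie in different components. Add such an edge $ab$, and delete the edge at a leaf $w\notin\{a,b\}$. The result $G'$ lies in $\cP_g(n,m)$. We can reverse the operation by choosing $w$, its old neighbour, and $ab$, in at most $X(G')\,nm$ ways. Double counting gives
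\[
\PP[v(L)\le(1-\eps)n]\le O\big(\EE X/(\eps n)\big)+o(1)=o(1).
\]
So whp $v(L)=n-o(n)$, and $L$ has local limit $T_\infty$.

\emph{The order of $S$.} Fix $K$ and $\ell=2K+2$. By Lemma~\ref{lem:core} and $(*)$, whp all but $o(n)$ vertices have an $\ell$-ball that avoids the $2$-core and contains at least $\ell-1$ non-neighbours. So whp at least $Kn$ non-adjacent pairs $\{a,b\}$ are joined by a path of bridges. Adding $ab$ creates a block that is a cycle, which does not change the genus. As before, we then delete the edge at a leaf $w\notin\{a,b\}$. This creates at most two isolated vertices. Double counting gives $\PP[X\le j]\le O((j+2)/K)+o(1)$ for each fixed $j$. As $K$ is arbitrary, $X$ and $v(S)$ tend to infinity in probability.

\emph{The local limit of $S$.} Fix a finite rooted tree $t$, and put $\pi(t)=\PP[\GWT(1)\cong t]$. Whp $L$ has $(\pi(t)+o(1))n$ bridges that cut off a copy of $t$ rooted at the end of the bridge, since this count is a sum of bounded local functions. Restrict attention to the graphs with this property, with $v(L)\ge0.9n$, and with $v(S)\ge h$, where $h=h(n)\to\infty$ slowly.

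Consider the triples $(G,v,e)$ in which $v\in V(S)$ and $e=wv'$ is such a bridge, with $v'$ in the copy of $t$. Give each triple the weight $1/v(S)$. The total weight is at least $(\pi(t)-o(1))\,n\,|\cP_g(n,m)|$.

Replace $e$ by $e'=wv$, and call the new graph $G'$. Then $G'\in\cP_g(n,m)$, the edge $e'$ is a bridge, and $v'$ is the root of a component of $S(G')$ isomorphic to $t$. The map $(G,v,e)\mapsto(G',v',e')$ is injective, because $v$ is the end of $e'$ on its smaller side. Moreover $v(S(G'))\le v(S)+v(t)=(1+o(1))v(S)$, and $G'$ has fewer than $n$ bridges. Summing the weights over the images gives
\[
\PP[\text{the component of a uniform vertex of $S$, rooted there, is isomorphic to }t]\ge\pi(t)-o(1).
\]
Since $\sum_t\pi(t)=1$, this rooted component converges to $\GWT(1)$ in total variation. \qed

\section{Discussion}\label{sec:discussion}
The lemmas on surfaces also count graphs. Let $\gamma=1/\rho(1)\approx27.227$ be the planar growth constant.

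\begin{coro}
For $g=o(n)$, the number of graphs on $[n]$ of orientable genus at most $g$ is $n!\,n^{2g}\gamma^ne^{o(n)}$.
\end{coro}
\begin{proof}
The lower bound is Lemma~\ref{lem:lower} with $c=c^*$, which corresponds to $y=1$. The upper bound follows from Lemmas~\ref{lem:maps}(iii) and~\ref{lem:transfer}, applied to each $m$, because $|\cA'|\le n'!\,\gamma^{n'}e^{o(n)}$.
\end{proof}

In particular, these graphs have growth constant $\gamma$ whenever $g=o(n/\log n)$. McDiarmid and Saller \cite{MS} proved this for $g=o(n/\log^3n)$, and showed that $g=o(n/\log n)$ is necessary. So the corollary closes their gap in the orientable case.

We have not treated non-orientable surfaces, nor the limits seen from a vertex of the core or kernel, which \cite{KM} also determines in its range. It would be interesting to find the local limit of $P_g(n,m)$ when $g$ is linear in $n$.

\begin{thebibliography}{99}
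\bibitem{AB} L. Addario-Berry, Growing random 3-connected maps, or comment s'enfuir de l'hexagone, \emph{Electron. Commun. Probab.} 19 (2014).
\bibitem{Al} D. Aldous, Asymptotic fringe distributions for general families of random trees, \emph{Ann. Appl. Probab.} 1 (1991).
\bibitem{AS} O. Angel and O. Schramm, Uniform infinite planar triangulations, \emph{Comm. Math. Phys.} 241 (2003).
\bibitem{BHKY} J. Battle, F. Harary, Y. Kodama, and J. W. T. Youngs, Additivity of the genus of a graph, \emph{Bull. Amer. Math. Soc.} 68 (1962).
\bibitem{BGW} E. A. Bender, Z. Gao, and N. C. Wormald, The number of labeled 2-connected planar graphs, \emph{Electron. J. Combin.} 9 (2002).
\bibitem{BS} I. Benjamini and O. Schramm, Recurrence of distributional limits of finite planar graphs, \emph{Electron. J. Probab.} 6 (2001).
\bibitem{BL} T. Budzinski and B. Louf, Local limits of uniform triangulations in high genus, \emph{Invent. Math.} 223 (2021).
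\bibitem{DV} H. N. Djidjev and S. M. Venkatesan, Planarization of graphs embedded on surfaces, \emph{WG 1995}, Lecture Notes in Comput. Sci. 1017.
\bibitem{Fu} \'E. Fusy, Uniform random sampling of planar graphs in linear time, \emph{Random Structures Algorithms} 35 (2009).
\bibitem{FPS} \'E. Fusy, D. Poulalhon, and G. Schaeffer, Dissections, orientations, and trees, with applications to optimal mesh encoding and to random sampling, \emph{ACM Trans. Algorithms} 4 (2008); arXiv:0810.2608.
\bibitem{GN} O. Gim\'enez and M. Noy, Asymptotic enumeration and limit laws of planar graphs, \emph{J. Amer. Math. Soc.} 22 (2009); numbering as in arXiv:math/0501269.
\bibitem{GNR} O. Gim\'enez, M. Noy, and J. Ru\'e, Graph classes with given 3-connected components: asymptotic enumeration and random graphs, \emph{Random Structures Algorithms} 42 (2013).
\bibitem{Gr} G. R. Grimmett, Random labelled trees and their branching networks, \emph{J. Austral. Math. Soc. Ser. A} 30 (1980).
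\bibitem{HZ} J. Harer and D. Zagier, The Euler characteristic of the moduli space of curves, \emph{Invent. Math.} 85 (1986).
\bibitem{KM} M. Kang and M. Missethan, Local limit of sparse random planar graphs, arXiv:2101.11910.
\bibitem{KMS} M. Kang, M. Mo{\ss}hammer, and P. Spr\"ussel, Phase transitions in graphs on orientable surfaces, \emph{Random Structures Algorithms} 56 (2020).
\bibitem{KSSW} M. Kang, Z. Salvy, B. Stufler, and R. Wdowinski, Scaling limits of series-parallel graphs with both vertex and edge counts, arXiv:2612.26623.
\bibitem{LT} R. J. Lipton and R. E. Tarjan, Applications of a planar separator theorem, \emph{SIAM J. Comput.} 9 (1980).
\bibitem{McD} C. McDiarmid, On the method of bounded differences, \emph{Surveys in Combinatorics} (1989).
\bibitem{MS} C. McDiarmid and S. Saller, Classes of graphs embeddable in order-dependent surfaces, arXiv:2106.06775.
\bibitem{MSW} C. McDiarmid, A. Steger, and D. J. A. Welsh, Random planar graphs, \emph{J. Combin. Theory Ser. B} 93 (2005).
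\bibitem{St} B. Stufler, Local convergence of random planar graphs, \emph{J. Eur. Math. Soc.} 25 (2023); arXiv:1908.04850.
\bibitem{Tu} W. T. Tutte, A census of planar triangulations, \emph{Canad. J. Math.} 14 (1962).
\end{thebibliography}

\end{document}
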